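\documentclass[oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\seq}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\markdef}[1]{\textbf{#1}}
\newcommand{\Sig}[1]{\kappa^+\text{-}\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{\kappa^+\text{-}\boldsymbol{\Pi}^0_{#1}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\CIP}{\mathsf{CIP}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
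\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Col}{Col}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Generalized Borel sets at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be a singular strong limit cardinal. We prove that if there is no inner model with a measurable cardinal, then every subset of $\pre{\kappa}{2}$ of size greater than $\kappa$, definable or not, can be mapped continuously onto $\pre{\kappa}{2}$. It follows that the $\kappa^+$-Borel hierarchy has maximal length on every regular Hausdorff space of weight at most $\kappa$ and size greater than $\kappa$. If $\kappa$ has uncountable cofinality, the singular cardinal hypothesis is enough; under that hypothesis, this settles a question of Agostini, Chapman, Motto Ros and Pitton. Conversely, from one measurable cardinal we build a model of $\GCH$ with spaces of weight $\aleph_\omega$ and size $\aleph_{\omega+1}$ on which the hierarchy has length $2$ and $3$. Thus the collapse of the hierarchy on a large space at a singular cardinal is equiconsistent with a measurable cardinal. So is the existence, at a singular cardinal, of a saturated ideal of Borel sets analogous to the meager ideal.
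\end{abstract}

\subjclass[2020]{Primary: 03E15; Secondary: 03E35, 03E45, 03E55, 54H05}
\keywords{Generalized descriptive set theory, Borel hierarchy, singular cardinals, core model, Prikry forcing}

\maketitle

\tableofcontents

\section{Introduction}

In generalized descriptive set theory one fixes an uncountable cardinal $\kappa$ with $2^{<\kappa}=\kappa$, works with $\pre{\kappa}{2}$ in place of the Cantor space, and allows unions of size $\kappa$ in place of countable ones. The resulting $\kappa^+$-Borel subsets of a space $X$ form a hierarchy whose length, the order $\ord_{\kappa^+}(X)$, is at most $\kappa^+$. Agostini, Chapman, Motto Ros and Pitton \cite{ACMP} developed the theory of this hierarchy for all regular Hausdorff spaces of weight at most $\kappa$, with $\kappa$ regular or singular. The order is at most $2$ if $|X|\leq\kappa$, and it is $\kappa^+$ if $\pre{\kappa}{2}$ embeds into $X$. The main question is what happens between these two extremes.

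For regular cardinals there is great freedom, and large cardinals play no role. Under the continuum hypothesis there are uncountable sets of reals of order $2$ and $3$, namely the Sierpi\'nski and the Lusin sets (see \cite{Szp,Mil95}), and Miller \cite{Mil79} showed how to control the order by forcing. For regular uncountable $\kappa$, any given subset of $\pre{\kappa}{\kappa}$ of size greater than $\kappa$ can be forced to have any finite order above $1$ \cite{ACMP}, and Chapman \cite{Cha} extended this to all successor ordinals between $1$ and $\kappa^+$.

These methods do not apply to singular cardinals. In \cite{ACMP} the case $\omega<\cof(\kappa)<\kappa$ is singled out for future research, and it is left open whether intermediate lengths can occur there (see the paragraph preceding \cite[Proposition~5.6]{ACMP}). We study the question for all cofinalities.

\begin{problem}\label{prob:collapse}
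Let $\kappa$ be singular. Can the $\kappa^+$-Borel hierarchy collapse on a space of weight at most $\kappa$ and size greater than $\kappa$? Can there be a space with $2<\ord_{\kappa^+}(X)<\kappa^+$?
\end{problem}

The classical examples come from measure and category, and this points to a second basic issue. A natural generalization of measure is ruled out in \cite{ABD}, and for singular $\kappa$ the space $\pre{\kappa}{2}$ is a union of $\kappa$-many nowhere dense sets. The substitute for the Baire property used in \cite{DIL,DPT} lives on a product of measurable cardinals.

\begin{problem}\label{prob:ideal}
Let $\kappa$ be singular. Is there a nontrivial $\kappa^+$-complete and $\kappa^+$-saturated ideal of $\kappa^+$-Borel subsets of $\pre{\kappa}{2}$? Are large cardinals needed to obtain one?
\end{problem}

We determine the exact consistency strength of a positive answer to each problem. The key is a dichotomy which, unlike the Perfect Set Property, can hold for \emph{all} sets in $\ZFC$: every subset of $\pre{\kappa}{2}$ either has size at most $\kappa$ or is mapped continuously onto $\pre{\kappa}{2}$. We call this the continuous image property. In Section~\ref{sec:cip} we check that it gives a negative answer to both problems. In Sections~\ref{sec:uncountable} and~\ref{sec:countable} we prove that it holds at singular cardinals under mild hypotheses.

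\begin{theorem*}[Theorems~\ref{thm:uncountable} and~\ref{thm:main}]
Let $\kappa$ be a singular strong limit cardinal, and assume one of the following:
\begin{enumerate}
\item there is no inner model with a measurable cardinal;
\item $\cof(\kappa)>\omega$, and $2^\nu=\nu^+$ for stationarily many cardinals $\nu<\kappa$.
\end{enumerate}
Then for every $X\subseteq\pre{\kappa}{2}$ with $|X|>\kappa$ there is a continuous $f\colon\pre{\kappa}{2}\to\pre{\kappa}{2}$ such that $f[X]=\pre{\kappa}{2}$. Consequently, $\ord_{\kappa^+}(X)=\kappa^+$ for every regular Hausdorff space $X$ of weight at most $\kappa$ and size greater than $\kappa$.
\end{theorem*}

In particular, in G\"odel's $L$ the hierarchy collapses on some space of size greater than $\kappa$ if and only if $\kappa$ is regular (Corollary~\ref{cor:L}). In Section~\ref{sec:forcing} we show that the first hypothesis is optimal.

\begin{theorem*}[Theorem~\ref{thm:equiconsistency}]
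A positive answer at some singular strong limit cardinal, to either question in Problem~\ref{prob:collapse} or to the first question in Problem~\ref{prob:ideal}, is equiconsistent with a measurable cardinal. For Problem~\ref{prob:collapse} one can moreover have $\kappa=\aleph_\omega$ and $\GCH$.
\end{theorem*}

So $\GCH$ decides Problem~\ref{prob:collapse} at $\aleph_{\omega_1}$, but not at $\aleph_\omega$ if a measurable cardinal is consistent.

Several earlier ideas enter the proofs. That a surjection onto the Cantor space prevents collapse is due to Rec{\l}aw (see \cite[Section~3]{Mil95}), and the way we produce surjections goes back to Sierpi\'nski \cite{Sie}. The closest classical analogue of the dichotomy is Miller's theorem \cite{Mil83} that, in the Sacks model, every set of reals of size continuum maps continuously onto $[0,1]$. The short argument of Section~\ref{sec:uncountable} is a definable form of the proof of Silver's theorem \cite{Sil,BP}, and Friedman \cite{Fri} used the same idea to well-order the $\aleph_{\omega_1}$-degrees above $0'$ in $L$. In countable cofinality, Shi \cite{Shi} used the covering lemma to well-order the much coarser Zermelo degrees in core models. Continuous reductions require more, and we obtain them from a dichotomy for elementary submodels that need not be closed under countable sequences (Lemma~\ref{lem:dichotomy}). Its proof follows the covering argument of Dodd and Jensen \cite{DJ,Mit}; see \cite{FM,AB} for other applications of that argument to submodels. The model at $\aleph_\omega$ is of the kind used for the free subset problem \cite{She,Koe}, combined with the method of guiding generics (see \cite{Git10}).

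We do not determine the exact consistency strength of a collapse at uncountable cofinality, for which Corollary~\ref{cor:uncountable} gives a lower bound well above a measurable cardinal, nor that of orders strictly between $3$ and $\kappa^+$.

\section{Setup and preliminaries}

We work in $\ZFC$ and follow the notation of \cite{Jech,ACMP}. Unless stated otherwise,
\begin{center}
\emph{$\kappa$ is a singular strong limit cardinal,\\ and all spaces are regular Hausdorff of weight at most $\kappa$.}
\end{center}
By $\SCH$ we mean that $2^\nu=\nu^+$ for every singular strong limit cardinal $\nu$.

The space $\pre{\kappa}{2}$ carries the \markdef{bounded topology}, generated by the $\kappa$-many sets $[s]=\{x\mid s\subseteq x\}$ for $s\in\pre{<\kappa}{2}$. We identify subsets of $\kappa$ with their characteristic functions. Using the G\"odel pairing function, we let $(y)_\xi(\alpha)=y(\langle\xi,\alpha\rangle)$ for $y\in\pre{\kappa}{2}$ and $\xi,\alpha<\kappa$. Each map $y\mapsto(y)_\xi$ is continuous, and every $\kappa$-sequence of elements of $\pre{\kappa}{2}$ has the form $\seq{(y)_\xi}{\xi<\kappa}$. If $A$ is a set of pairs, then $A_\xi=\{\alpha\mid(\xi,\alpha)\in A\}$ is its \markdef{section} at $\xi$.

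For a space $X$, the class $\Sig{1}(X)$ consists of the open sets, and $\Pii{\alpha}(X)$ of the complements of the sets in $\Sig{\alpha}(X)$. For $\alpha>1$, the class $\Sig{\alpha}(X)$ consists of the unions of at most $\kappa$-many sets from $\bigcup_{1\leq\beta<\alpha}\Pii{\beta}(X)$. A set is \markdef{Borel} (short for $\kappa^+$-Borel) if it lies in one of these classes. The \markdef{order} $\ord_{\kappa^+}(X)$ is the least $\alpha$ such that every Borel set is in $\Sig{\alpha}(X)$, and the hierarchy \markdef{collapses} on $X$ if $\ord_{\kappa^+}(X)<\kappa^+$. Allowing only unions of size less than $\kappa$ gives the finer $\kappa$-Borel hierarchy on the same sets, whose length is denoted by $\ord_\kappa(X)$.

\begin{fact}[{\cite[Proposition~4.7, Corollaries~5.2 and~5.3]{ACMP}}]\label{fact:ACMP}
Let $X$ be a space.
\begin{enumerate}
\item\label{fact:universal} For every $1\leq\alpha<\kappa^+$ there is $\mathcal U\in\Sig{\alpha}(\pre{\kappa}{2}\times X)$ whose sections $\mathcal U_y$, for $y\in\pre{\kappa}{2}$, are exactly the sets in $\Sig{\alpha}(X)$.
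\item\label{fact:two} We have $\ord_\kappa(X)=\kappa^+$ if and only if $\ord_{\kappa^+}(X)=\kappa^+$. If $X\subseteq\pre{\kappa}{2}$, then $\ord_\kappa(X)\leq3$ if and only if $\ord_{\kappa^+}(X)\leq2$.
\end{enumerate}
\end{fact}

A \markdef{$\kappa^+$-ideal} on $X$ is a family $\cI$ of Borel sets which contains all singletons, does not contain $X$, and is closed under Borel subsets and under unions of size $\kappa$. It is \markdef{saturated} if there is no family of $\kappa^+$-many Borel sets outside $\cI$ whose pairwise intersections are in $\cI$.

\section{The continuous image property}\label{sec:cip}

\begin{definition}
The \markdef{continuous image property} $\CIP(\kappa)$ states that for every $X\subseteq\pre{\kappa}{2}$ with $|X|>\kappa$ there is a continuous $f\colon\pre{\kappa}{2}\to\pre{\kappa}{2}$ with $f[X]=\pre{\kappa}{2}$.
\end{definition}

Notice that $\CIP(\kappa)$ implies $2^\kappa=\kappa^+$. To verify the property, it suffices to cover $\pre{\kappa}{2}$ with $\kappa$-many continuous images of $X$.

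\begin{lemma}\label{lem:many}
Let $X\subseteq\pre{\kappa}{2}$, and let $F_\xi\colon\pre{\kappa}{2}\to\pre{\kappa}{2}$, for $\xi<\kappa$, be continuous functions with $\bigcup_{\xi<\kappa}F_\xi[X]=\pre{\kappa}{2}$. Then there is a continuous $f\colon\pre{\kappa}{2}\to\pre{\kappa}{2}$ with $f[X]=\pre{\kappa}{2}$.
\end{lemma}

\begin{proof}
Let $f_\xi(x)=(F_\xi(x))_\xi$. If no $f_\xi$ is as required, there is $y$ such that $(y)_\xi\notin f_\xi[X]$ for all $\xi<\kappa$. But $y=F_\xi(x)$ for some $\xi<\kappa$ and $x\in X$, and then $f_\xi(x)=(y)_\xi$, a contradiction.
\end{proof}

The next proof is Rec{\l}aw's diagonalization.

\begin{proposition}\label{prop:noncollapse}
Assume $\CIP(\kappa)$, and let $X$ be a space. If $|X|\leq\kappa$, then $\ord_{\kappa^+}(X)\leq2$. If $|X|>\kappa$, then $\ord_{\kappa^+}(X)=\ord_\kappa(X)=\kappa^+$.
\end{proposition}

\begin{proof}
In the first case every subset of $X$ is a union of at most $\kappa$-many closed singletons. Suppose that $|X|>\kappa$. Fix a basis $\{B_\alpha\mid\alpha<\kappa\}$, and let $e(x)=\{\alpha<\kappa\mid x\in B_\alpha\}$. Then $e\colon X\to\pre{\kappa}{2}$ is injective. It is Borel measurable, because each $e^{-1}([s])$ is an intersection of fewer than $\kappa$-many open or closed sets. Applying $\CIP(\kappa)$ to $e[X]$ and composing with $e$, we obtain a Borel measurable surjection $g\colon X\to\pre{\kappa}{2}$.

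Given $1\leq\alpha<\kappa^+$, take $\mathcal U$ as in Fact~\ref{fact:ACMP}\ref{fact:universal}, and let
\[
D=\{x\in X\mid(g(x),x)\notin\mathcal U\}.
\]
Every open subset of $\pre{\kappa}{2}\times X$ is a union of at most $\kappa$-many open rectangles, so $x\mapsto(g(x),x)$ is Borel measurable and $D$ is Borel. If $D\in\Sig{\alpha}(X)$, then $D=\mathcal U_{g(x)}$ for some $x\in X$, and hence $x\in D\Leftrightarrow x\notin D$. Thus $\ord_{\kappa^+}(X)=\kappa^+$, and Fact~\ref{fact:ACMP}\ref{fact:two} gives $\ord_\kappa(X)=\kappa^+$.
\end{proof}

\begin{proposition}\label{prop:ideal}
Assume $\CIP(\kappa)$, and let $\cI$ be a $\kappa^+$-ideal on $\pre{\kappa}{2}$. Then there is a continuous $g\colon\pre{\kappa}{2}\to\pre{\kappa}{2}$ such that $g^{-1}(\{y\})\notin\cI$ for every $y\in\pre{\kappa}{2}$. In particular, $\cI$ is not saturated.
\end{proposition}

\begin{proof}
There are $2^\kappa=\kappa^+$ Borel sets, so we can write $\cI=\{B_\xi\mid\xi<\kappa^+\}$. Recursively choose distinct points $x_\xi\notin\bigcup_{\eta\leq\xi}B_\eta$, and let $X=\{x_\xi\mid\xi<\kappa^+\}$. Each member of $\cI$ contains at most $\kappa$-many points of $X$. Let $f$ be continuous with $f[X]=\pre{\kappa}{2}$, and set $g(x)=(f(x))_0$. Every fiber of $g$ contains $\kappa^+$-many points of $X$, so it is not in $\cI$.
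\end{proof}

\section{\texorpdfstring{When $\kappa$ has uncountable cofinality}{When kappa has uncountable cofinality}}\label{sec:uncountable}

In uncountable cofinality a single family of functions works for all sets at once.

\begin{lemma}\label{lem:plane}
Suppose that $\cof(\kappa)>\omega$, and that $2^\nu=\nu^+$ for stationarily many cardinals $\nu<\kappa$. Then there is a family $\cF$ of at most $\kappa$-many continuous functions from $\pre{\kappa}{2}$ to itself such that for all $x,y\in\pre{\kappa}{2}$ there is $F\in\cF$ with $F(x)=y$ or $F(y)=x$.
\end{lemma}

\begin{proof}
Let $\mu=\cof(\kappa)$, and let $\seq{\kappa_i}{i<\mu}$ be a continuous increasing sequence of infinite cardinals cofinal in $\kappa$. The set $S$ of limit ordinals $i<\mu$ with $2^{\kappa_i}=\kappa_i^+$ is stationary. For $i\in S$, fix a well-order $\leq_i$ of $\pre{\kappa_i}{2}$ of type $\kappa_i^+$, and for $s\in\pre{\kappa_i}{2}$ fix a surjection $e_s\colon\kappa_i\to\{t\mid t\leq_is\}$. Given an unbounded $T\subseteq S$ and $h\colon T\to\kappa_{\min T}$, define
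\[
F_{T,h}(x)(\alpha)=e_{x\rest\kappa_i}(h(i))(\alpha),\quad\text{where $i\in T$ is least with $\alpha<\kappa_i$.}
\]
For $i\in T$, the sequence $F_{T,h}(x)\rest\kappa_i$ depends only on $x\rest\kappa_i$, so $F_{T,h}$ is continuous. Since $\kappa$ is a strong limit and $\mu<\kappa$, there are at most $\kappa$-many pairs $(T,h)$. Let $\cF$ consist of all the $F_{T,h}$.

Given $x$ and $y$, we may assume by symmetry that $y\rest\kappa_i\leq_ix\rest\kappa_i$ for stationarily many $i\in S$. For each such $i$, pick $h(i)<\kappa_i$ with $e_{x\rest\kappa_i}(h(i))=y\rest\kappa_i$, and then $j(i)<i$ with $h(i)<\kappa_{j(i)}$. By Fodor's lemma, $j$ is constant on a stationary set $T$. Then $h\rest T$ maps into $\kappa_{\min T}$, and $F_{T,h\rest T}(x)=y$.
\end{proof}

\begin{theorem}\label{thm:uncountable}
If $\cof(\kappa)>\omega$ and $2^\nu=\nu^+$ for stationarily many cardinals $\nu<\kappa$, then $\CIP(\kappa)$ holds.
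\end{theorem}

\begin{proof}
Let $\cF$ be as in Lemma~\ref{lem:plane}, and let $|X|>\kappa$. Given $y\in\pre{\kappa}{2}$, choose $x\in X\setminus\{F(y)\mid F\in\cF\}$. Then $y=F(x)$ for some $F\in\cF$. Thus Lemma~\ref{lem:many} applies.
\end{proof}

\begin{corollary}\label{cor:uncountable}
Assume $\SCH$ and $\cof(\kappa)>\omega$. Then $\CIP(\kappa)$ holds, and every space $X$ has $\ord_{\kappa^+}(X)\in\{1,2,\kappa^+\}$. If $X\subseteq\pre{\kappa}{2}$, then $\ord_\kappa(X)\leq3$ when $|X|\leq\kappa$, and $\ord_\kappa(X)=\kappa^+$ otherwise.
\end{corollary}

\begin{proof}
The singular strong limit cardinals below $\kappa$ contain a club. Apply Theorem~\ref{thm:uncountable}, Proposition~\ref{prop:noncollapse}, and Fact~\ref{fact:ACMP}\ref{fact:two}.
\end{proof}

By Gitik's lower bound for the failure of $\SCH$ \cite{Git91}, a collapse on a space of size greater than $\kappa$ at uncountable cofinality therefore has at least the consistency strength of a measurable cardinal $\nu$ of Mitchell order $\nu^{++}$.

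\section{\texorpdfstring{When $\kappa$ has countable cofinality}{When kappa has countable cofinality}}\label{sec:countable}

Fodor's lemma is no longer available, and we use the core model instead. The functions that we construct will now depend on the set $X$. Throughout this section,
\begin{center}
\emph{there is no inner model with a measurable cardinal.}
\end{center}

\subsection{The core model}

Let $K$ be the Dodd--Jensen core model.

\begin{fact}[Covering lemma \cite{DJ}]\label{fact:covering}
Every set of ordinals $a$ is contained in some $b\in K$ with $|b|\leq|a|+\aleph_1$. Hence $\SCH$ holds, $\kappa$ is singular in $K$, and $(\kappa^+)^K=\kappa^+$.
\end{fact}

We use the presentation of $K$ by mice with measures of order zero from \cite{Zem}. The level of $K$ of height $\alpha$ is $K\|\alpha$, and $\cP\trianglelefteq\cM$ means that $\cP$ is an initial segment of $\cM$. A measure on the sequence of $\cM$, possibly the top one, is \markdef{total} if it measures all subsets in $\cM$ of its critical point $\alpha$. Its index is then $(\alpha^+)^{\cM}$, or the height of $\cM$ if $\alpha$ is the largest cardinal. By our hypothesis, $K$ has no total measure.

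For a mouse $\cN$, let $\rho_n(\cN)$ be its $n$-th projectum, where $\rho_0(\cN)$ is the height, and let $\rho_\omega(\cN)=\min_n\rho_n(\cN)$. Each projectum is the height or a cardinal of $\cN$. The $n$-th reduct $\cN^n$ is an amenable structure on the initial segment of $\cN$ of height $\rho_n(\cN)$, and every $\boldsymbol\Sigma_1(\cN^n)$ bounded subset of $\rho_{n+1}(\cN)$ belongs to $\cN$. For infinite $\nu$, we say that $\cN$ is \markdef{sound above $\nu$} if, whenever $\rho_n(\cN)>\nu$, there is a partial $\boldsymbol\Sigma_1(\cN^n)$ function from $\pre{<\omega}{\sigma}$ onto $\cN^n$, where $\sigma=\max\{\nu,\rho_{n+1}(\cN)\}$. Proper initial segments of mice are sound, so they are sound above every infinite $\nu$.

The following facts are standard; see \cite[Chapters~3--7]{Zem}, and \cite{Mit} for their use in covering arguments.

\begin{fact}\label{fact:mice}\leavevmode
\begin{enumerate}
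\item\label{mice:pull} A transitive structure that embeds elementarily into a level of $K$ is a mouse.
\item\label{mice:universal} The coiteration of a set mouse $\cP$ with $K$ terminates. There is no truncation on the side of $\cP$, and the last model on that side is an initial segment of the last model on the side of $K$.
\end{enumerate}
Let $\seq{\cM_i}{i\leq\vartheta}$ be the $K$-side of such a coiteration, and let $\alpha_i$ be the critical point of the measure applied at stage $i<\vartheta$.
\begin{enumerate}[resume]
\item\label{mice:iteration} The $\alpha_i$ are strictly increasing, and each of them is inaccessible in $\cM_\vartheta$. There are finitely many truncations. If none occurs at or after stage $i<\vartheta$, then the iteration map $j_i\colon\cM_i\to\cM_\vartheta$ has critical point $\alpha_i$, and $\cM_\vartheta$ has a total measure on $j_i(\alpha_i)$. If $\vartheta$ is a limit, then $\cM_\vartheta$ is the union of the ranges of these maps, which increase with $i$.
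\item\label{mice:sound} If there is a truncation and $\alpha_i<\nu$ for all $i<\vartheta$, then $\rho_\omega(\cM_\vartheta)\leq\nu$ and $\cM_\vartheta$ is sound above $\nu$.
\end{enumerate}
\end{fact}

\subsection{A dichotomy for elementary submodels}

Suppose that $\cof(\kappa)=\omega$. Fix infinite cardinals $\kappa_n$ with supremum $\kappa$ such that $2^{\kappa_n}\leq\kappa_{n+1}$ for all $n<\omega$, and fix a sufficiently large regular cardinal $\theta$.

\begin{lemma}\label{lem:dichotomy}
Let $Y\prec H_\theta$ contain $\seq{\kappa_n}{n<\omega}$ and $K\|\kappa^+$. Suppose that $\omega_2\subseteq Y$, and that $\sup(Y\cap\kappa^+)$ has cofinality $\omega_1$. Then at least one of the following holds.
\begin{enumerate}
\item\label{dich:cover} Every countable subset of $Y\cap\kappa$ is contained in an element of $Y$ of size less than $\kappa$.
\item\label{dich:list} There is $A\subseteq\kappa\times\kappa$ such that $A\cap(\kappa_n\times\kappa_n)\in Y$ for all $n<\omega$, and every subset of $\kappa$ that belongs to $Y\cap K$ is a section of $A$.
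\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the inverse of the transitive collapse of $Y$, and let $\bar\kappa$, $\bar\kappa_n$, $\delta$, and $\cP$ be the preimages of $\kappa$, $\kappa_n$, $\kappa^+$, and $K\|\kappa^+$. Then $\delta\geq\omega_2$, $\cof(\delta)=\omega_1$, and $\sup_n\bar\kappa_n=\bar\kappa$. By Facts~\ref{fact:covering} and~\ref{fact:mice}\ref{mice:pull}, $\cP$ is a mouse of height $\delta$ which satisfies $\ZFC^-$ and has no total measure. Its largest cardinal is $\bar\kappa$, which is singular in $\cP$.

\begin{claim}\label{claim:mouse}
There are a mouse $\cN$ and an infinite $\nu<\bar\kappa$ such that $\cP$ is a proper initial segment of $\cN$, $\delta=(\bar\kappa^+)^{\cN}$, $\rho_\omega(\cN)\leq\bar\kappa$, and $\cN$ is sound above $\nu$.
\end{claim}

\begin{proof}[Proof of the Claim]
Coiterate $\cP$ with $K$, using the notation of Fact~\ref{fact:mice}. The side of $\cP$ has no truncation and $\cP$ has no total measure, so $\cP$ does not move. Hence $\cP\trianglelefteq\cM_\vartheta$, and all indices used on the side of $K$ are at most $\delta$. Each $\alpha_i$ is thus an inaccessible cardinal of $\cP$, so $\alpha_i<\bar\kappa$.

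We show that the $\alpha_i$ are bounded in $\bar\kappa$. Otherwise $\vartheta$ is a limit, and $\bar\kappa$ is a limit of cardinals of $\cM_\vartheta$. Choose $i<\vartheta$ beyond all truncations and $\xi$ such that $j_i(\xi)=\bar\kappa$. If $\xi<\alpha_i$, then $\bar\kappa=\xi<\alpha_i$, which is false. So $\beta=j_i(\alpha_i)\leq\bar\kappa$, and $\cM_\vartheta$ has a total measure on $\beta$. In particular $\beta$ is regular in $\cM_\vartheta$, and therefore $\beta<\bar\kappa$. The index $(\beta^+)^{\cM_\vartheta}$ of the measure is then below $\bar\kappa$, so it is a total measure of $\cP$. This is a contradiction. Fix an infinite $\nu<\bar\kappa$ above all the $\alpha_i$.

Next we find a mouse $\cN$ with $\cP\trianglelefteq\cN\trianglelefteq\cM_\vartheta$ and $\rho_\omega(\cN)\leq\bar\kappa$. If $\vartheta>0$, the iteration starts with a truncation because $K$ has no total measure, and $\cM_\vartheta$ itself works by Fact~\ref{fact:mice}\ref{mice:sound}. If $\vartheta=0$, then $\cP\trianglelefteq K$. As $\cof(\delta)=\omega_1$ and $\delta\geq\omega_2$, the covering lemma shows that $\delta$ is singular in $K$. Hence $\delta<(\bar\kappa^+)^K$, so some level of $K$ of height at least $\delta$ projects to $\bar\kappa$ or below.

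Take the shortest such $\cN$. It is sound above $\nu$, either because it is a proper initial segment of $\cM_\vartheta$ or by Fact~\ref{fact:mice}\ref{mice:sound}. We have $\cN\neq\cP$ since $\cP\models\ZFC^-$. By minimality, every subset of $\bar\kappa$ in $\cN$ lies in $\cP$, so $\delta=(\bar\kappa^+)^{\cN}$.
\end{proof}

Notice that all subsets of $\bar\kappa\times\bar\kappa$ in $\cN$ belong to $\cP$. Let $n$ be such that $\rho_{n+1}(\cN)\leq\bar\kappa<\rho_n(\cN)$. Set $\rho=\rho_n(\cN)$, $\cR=\cN^n$, and $\sigma=\max\{\nu,\rho_{n+1}(\cN)\}\leq\bar\kappa$. Then $\rho\geq\delta$, so $\cP\subseteq\cR$. As $\cP$ contains a bijection between $\sigma$ and $\pre{<\omega}{\sigma}$, there is a partial $\boldsymbol\Sigma_1(\cR)$ function $h$ from $\sigma$ onto $\cR$. We distinguish two cases.

Suppose first that $\sigma<\bar\kappa$. For $\eta<\rho$, let $h_\eta$ consist of those pairs in $h$ which lie, together with a witness for the $\Sigma_1$ definition of $h$, in the $\eta$-th level of Jensen's $S$-hierarchy of $\cR$. By amenability $h_\eta\in\cR$, and $h$ is the increasing union of the $h_\eta$. Since $\delta$ is regular in $\cN$, the ordinal $\gamma_\eta=\sup(\ran(h_\eta)\cap\delta)$ is smaller than $\delta$. The map $\eta\mapsto\gamma_\eta$ is nondecreasing and cofinal in $\delta$, so
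\[
\cof(\rho)=\cof(\delta)=\omega_1.
\]
Hence, given a countable $a\subseteq Y\cap\kappa$, there is $\eta<\rho$ with $\pi^{-1}[a]\subseteq\ran(h_\eta)$. The function $g=h_\eta\cap(\sigma\times\bar\kappa)$ belongs to $\cP$. Then $\ran(\pi(g))$ is an element of $Y$ which contains $a$ and has size at most $|\pi(\sigma)|<\kappa$. Thus \ref{dich:cover} holds.

Suppose now that $\sigma=\bar\kappa$, that is, $\rho_{n+1}(\cN)=\bar\kappa$. The set
\[
\bar A=\{(\xi,\alpha)\in\bar\kappa\times\bar\kappa\mid\xi\in\dom(h)\wedge\alpha\in h(\xi)\}
\]
is $\boldsymbol\Sigma_1(\cR)$. For each $m<\omega$, the set $\bar A^m=\bar A\cap(\bar\kappa_m\times\bar\kappa_m)$ is coded by a $\boldsymbol\Sigma_1(\cR)$ bounded subset of $\rho_{n+1}(\cN)$, so it belongs to $\cN$ and hence to $\cP$. Let $A=\bigcup_m\pi(\bar A^m)$. By elementarity, $A\cap(\kappa_m\times\kappa_m)=\pi(\bar A^m)\in Y$. If $b\in Y\cap K$ is a subset of $\kappa$, then $b=\pi(\bar b)$ for some $\bar b\in\cP$, and $\bar b=h(\xi)$ for some $\xi<\bar\kappa$. Whenever $\bar\kappa_m>\xi$, the section of $\bar A^m$ at $\xi$ is $\bar b\cap\bar\kappa_m$, so the section of $\pi(\bar A^m)$ at $\pi(\xi)$ is $b\cap\kappa_m$. Therefore $b=A_{\pi(\xi)}$, and \ref{dich:list} holds.
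\end{proof}

\subsection{Mapping a set onto the generalized Cantor space}

We apply Lemma~\ref{lem:dichotomy} to the submodel generated by a countably closed model and the initial segments of a point $x$. For all but $\kappa$-many $x$ the first alternative fails, and the second one lets us recover every point of the original model continuously from $x$.

\begin{theorem}\label{thm:main}
If there is no inner model with a measurable cardinal, then $\CIP(\kappa)$ holds for every singular strong limit cardinal $\kappa$.
\end{theorem}

\begin{proof}
By Fact~\ref{fact:covering} and Corollary~\ref{cor:uncountable}, we may assume that $\cof(\kappa)=\omega$. Let $\kappa_n$ and $\theta$ be as above. Fix an injection $t\mapsto\code t$ which sends each $\pre{\kappa_n}{2}$ into the interval $[\kappa_n,\kappa_{n+1})$. For $x\in\pre{\kappa}{2}$, let $a_x=\{\code{x\rest\kappa_n}\mid n<\omega\}$, and notice that $a_x$ determines $x$.

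For $s\in\pre{\omega}{\omega_2}$, define a decoding map $\Phi_s\colon\pre{\kappa}{2}\to\pre{\kappa}{2}$ as follows. Given $b\subseteq\kappa$ and $\alpha<\kappa$, let $n$ be least with $\alpha<\kappa_n$. If the $s(n)$-th element of $b\cap\kappa_{n+1}$ exists and equals $\code t$ for some $t\in\pre{\kappa_n}{2}$, let $\Phi_s(b)(\alpha)=t(\alpha)$. Otherwise let $\Phi_s(b)(\alpha)=0$. Since $\Phi_s(b)\rest\kappa_n$ depends only on $b\cap\kappa_{n+1}$, the map $\Phi_s$ is continuous. Moreover,
\begin{equation}\label{eq:decode}
\text{if $a_y\subseteq b\subseteq\kappa$ and $|b|\leq\aleph_1$, then $y=\Phi_s(b)$ for some $s\in\pre{\omega}{\omega_2}$.}
\end{equation}
Indeed, let $s(n)$ be the order type of $b\cap\code{y\rest\kappa_n}$.

Now let $X\subseteq\pre{\kappa}{2}$ with $|X|>\kappa$. Build an increasing chain $\seq{M_i}{i<\omega_1}$ of elementary submodels of $H_\theta$, each of size $\aleph_2^{\aleph_0}<\kappa$ and closed under $\omega$-sequences, with $M_i\in M_{i+1}$. We require that $\omega_2\subseteq M_0$, and that $X$, $\seq{\kappa_n}{n<\omega}$, $K\|\kappa^+$ and the coding map belong to $M_0$. The union $M$ of the chain is closed under $\omega$-sequences, and $\sup(M\cap\kappa^+)$ has cofinality $\omega_1$. For $x\in\pre{\kappa}{2}$, let
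\[
M[x]=\{f(x\rest\kappa_m)\mid m<\omega,\ f\in M\text{ is a function with domain }\pre{\kappa_m}{2}\}.
\]

\begin{claim}
We have $M\cup a_x\subseteq M[x]\prec H_\theta$, and $\sup(M[x]\cap\kappa^+)=\sup(M\cap\kappa^+)$.
\end{claim}

\begin{proof}[Proof of the Claim]
The inclusion is witnessed by constant functions and by the coding map. For elementarity we use the Tarski--Vaught test. Finitely many elements of $M[x]$ can be written as $f_1(x\rest\kappa_m),\dots,f_l(x\rest\kappa_m)$ with a common $m$. Given a formula $\varphi$, there is a function in $H_\theta$ choosing, for each $t\in\pre{\kappa_m}{2}$, a witness to $\exists v\,\varphi(v,f_1(t),\dots,f_l(t))$ whenever there is one. By elementarity, there is such a function in $M$. Finally, if $f\in M$ has domain $\pre{\kappa_m}{2}$, then $\sup(\ran(f)\cap\kappa^+)$ is an element of $M\cap\kappa^+$.
\end{proof}

The union of all the models $M[x]$ has size at most $|M|\cdot2^{<\kappa}=\kappa$, and a set of size less than $\kappa$ has fewer than $\kappa$-many subsets. So there are at most $\kappa$-many $x$ such that $a_x$ is contained in an element of $M[x]$ of size less than $\kappa$. Fix $x\in X$ that is not one of them. Then alternative~\ref{dich:cover} of Lemma~\ref{lem:dichotomy} fails for $Y=M[x]$, so there is $A$ as in alternative~\ref{dich:list}. Write
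\[
A\cap(\kappa_n\times\kappa_n)=f_n(x\rest\kappa_{m_n}),
\]
where $f_n\in M$ has domain $\pre{\kappa_{m_n}}{2}$. The sequence $\seq{(f_n,m_n)}{n<\omega}$ belongs to $M$. For $\xi<\kappa$, define $G_\xi\colon\pre{\kappa}{2}\to\pre{\kappa}{2}$ by
\[
\alpha\in G_\xi(z)\Leftrightarrow(\xi,\alpha)\in f_n(z\rest\kappa_{m_n}),\quad\text{where $n$ is least with $\xi,\alpha<\kappa_n$.}
\]
Each $G_\xi$ is continuous, and $G_\xi(x)=A_\xi$. The family
\[
\cF=\{\Phi_s\circ G_\xi\mid\xi<\kappa,\ s\in\pre{\omega}{\omega_2}\}
\]
consists of at most $\kappa$-many continuous functions, and it is an element of $M$.

By Lemma~\ref{lem:many}, it remains to show that $\bigcup_{F\in\cF}F[X]=\pre{\kappa}{2}$. If this fails, then by elementarity some $y\in M\cap\pre{\kappa}{2}$ lies outside the union. By the covering lemma there is $b\in K\|\kappa^+$ with $a_y\subseteq b\subseteq\kappa$ and $|b|\leq\aleph_1$, and we can take $b\in M$. By the choice of $A$, there is $\xi<\kappa$ with $b=A_\xi=G_\xi(x)$. Then \eqref{eq:decode} gives $s$ with $y=\Phi_s(G_\xi(x))$. Since $x\in X$, this contradicts the choice of $y$.
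\end{proof}

\begin{corollary}\label{cor:L}
Assume $\GCH$ and that there is no inner model with a measurable cardinal, as is the case if $V=L$. Let $\lambda$ be any infinite cardinal. Then the $\lambda^+$-Borel hierarchy collapses on some subspace of $\pre{\lambda}{2}$ of size greater than $\lambda$ if and only if $\lambda$ is regular.
\end{corollary}

\begin{proof}
If $\lambda$ is singular, use Theorem~\ref{thm:main} and Proposition~\ref{prop:noncollapse}. If $\lambda$ is regular, the usual recursion of length $\lambda^+$ yields a set of size $\lambda^+$ meeting every $\lambda$-meager set in at most $\lambda$-many points. On this set every $\lambda^+$-Borel set differs from an open set by at most $\lambda$-many points, so its order is at most $3$ (cf.\ \cite[Section~3]{Cha}).
\end{proof}

\section{Collapsing the hierarchy from a measurable cardinal}\label{sec:forcing}

We now drop the hypothesis of Section~\ref{sec:countable}. We first isolate a combinatorial object that makes the hierarchy collapse, and then add such an object by forcing.

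\subsection{Ramsey towers}

Let $\seq{\kappa_n}{n<\omega}$ be an increasing sequence of regular uncountable cardinals with supremum $\kappa$. Let $\Omega=\prod_n\kappa_n$ carry the product of the discrete topologies, and let $\Omega_m=\prod_{n<m}\kappa_n$ and $\Omega_{<\omega}=\bigcup_m\Omega_m$. The map $x\mapsto\{x(0)\}\cup\{\kappa_n+x(n+1)\mid n<\omega\}$ identifies $\Omega$ with a closed subspace of $\pre{\kappa}{2}$.

Suppose that an unbounded set $A^\xi_n\subseteq\kappa_n$ is given for all $\xi<\kappa^+$ and $n<\omega$. For $s\in\Omega_{<\omega}$, let
\[
[s,\xi]=\{x\in\Omega\mid s\subseteq x\wedge\forall n\geq|s|\ (x(n)\in A^\xi_n)\},\qquad[\xi]=\bigcup_{s\in\Omega_{<\omega}}[s,\xi].
\]
Each $[s,\xi]$ is closed and has size $\kappa^{\aleph_0}>\kappa$.

\begin{definition}\label{def:tower}
The sets $A^\xi_n$ form a \markdef{Ramsey tower} if the following hold.
\begin{enumerate}[label={\upshape(\alph*)}]
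\item\label{tower:a} If $\xi<\eta<\kappa^+$, then $A^\eta_n\subseteq A^\xi_n$ for all large $n$.
\item\label{tower:b} For every $c\subseteq\Omega_{<\omega}$ there are $\xi<\kappa^+$ and $k<\omega$ such that
\[
x\rest m\in c\Leftrightarrow y\rest m\in c
\]
whenever $|s|\geq k$, $x,y\in[s,\xi]$, and $m<\omega$.
\end{enumerate}
\end{definition}

Fix a Ramsey tower. If $\xi\leq\eta$, then $[s,\eta]\subseteq[s,\xi]$ for all sufficiently long $s$, and so $[\eta]\subseteq[\xi]$. In particular, the ordinal $\xi$ in \ref{tower:b} can be increased at the cost of increasing $k$. We say that $\xi$ \markdef{decides} $B\subseteq\Omega$ if every $x\in[\xi]$ lies in a set $[s,\xi]$ which is contained in $B$ or disjoint from $B$. Here $s$ can be replaced by any longer initial segment of $x$. It follows that if $\xi$ decides $B$, then so does every larger ordinal below $\kappa^+$.

\begin{lemma}\label{lem:decide}
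Every Borel subset of $\Omega$ is decided by some $\xi<\kappa^+$.
\end{lemma}

\begin{proof}
The decided sets include the basic clopen sets and are closed under complements, so it is enough to consider unions of size $\kappa$. Let $B=\bigcup_{i<\kappa}B_i$, where each $B_i$ is decided. Since $\kappa^+$ is regular, a single $\xi$ decides all the $B_i$. Let $c=\{s\mid[s,\xi]\subseteq B\}$. For $y\in[\xi]$ we have
\begin{equation}\label{eq:open}
y\in B\Leftrightarrow y\rest m\in c\text{ for all large }m.
\end{equation}
Indeed, if $y\in B_i$, then $[y\rest m,\xi]\subseteq B_i$ for all large $m$, and the converse holds because $y\in[y\rest m,\xi]$ for all large $m$. Take $\eta\geq\xi$ and $k$ as in Definition~\ref{def:tower}\ref{tower:b} for $c$. If $|s|\geq k$, then the right-hand side of \eqref{eq:open} has the same truth value for all $y\in[s,\eta]$. As $[\eta]\subseteq[\xi]$, this shows that $\eta$ decides $B$.
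\end{proof}

Let $\cI$ be the family of Borel sets $B\subseteq\Omega$ such that $B\cap[\xi]=\emptyset$ for some $\xi<\kappa^+$. It is closed under unions of size $\kappa$, and by Definition~\ref{def:tower}\ref{tower:a} it contains no set of the form $[s,\xi]$. By Lemma~\ref{lem:decide},
\begin{equation}\label{eq:positive}
\text{a Borel set is outside $\cI$ if and only if it contains some $[s,\xi]$.}
\end{equation}
In particular $\cI$ contains all singletons, so it is a $\kappa^+$-ideal on $\Omega$. The set $X$ in the next proof is the analogue for $\cI$ of a Sierpi\'nski set.

\begin{proposition}\label{prop:orders}
If there is a Ramsey tower, then there are a set $X\subseteq\pre{\kappa}{2}$ and a space $Z$, both of size $\kappa^+$, with $\ord_{\kappa^+}(X)=2$ and $\ord_{\kappa^+}(Z)=3$.
\end{proposition}

\begin{proof}
Choose distinct points $x_\xi\in[\xi]$, and let $X=\{x_\xi\mid\xi<\kappa^+\}$. Then $X$ meets every $[\xi]$, and $|X\setminus[\xi]|\leq\kappa$. If $\xi$ decides $B$, then
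\begin{equation}\label{eq:trace}
B\cap X=\bigcup\{[s,\xi]\cap X\mid[s,\xi]\subseteq B\}\ \cup\ \bigl((B\cap X)\setminus[\xi]\bigr).
\end{equation}
This is a union of at most $\kappa$-many closed subsets of $X$, so $\ord_{\kappa^+}(X)\leq2$ by Lemma~\ref{lem:decide}. Equality holds because $X$ has more points than its weight, and is thus not discrete.

Let $\Omega^*=\prod_n(\kappa_n+1)$ carry the product of the order topologies. This is a compact Hausdorff space of weight $\kappa$, and it induces on $\Omega$ a topology coarser than the original one. Let $Q$ be the set of $x\in\Omega^*$ with $x(n)=\kappa_n$ for all large $n$, so that $|Q|=\kappa$. Let $Z=X\cup Q$, with the topology inherited from $\Omega^*$.

The complement of $[s,\xi]$ in $\Omega^*$ is a union of at most $\kappa$-many closed sets of the form $\{x\mid x(n)=\beta\}$. Hence $[s,\xi]\cap X=[s,\xi]\cap Z$ is in $\Pii{2}(Z)$. By \eqref{eq:trace}, every Borel subset of $Z$ is a union of at most $\kappa$-many such sets and singletons, so $\ord_{\kappa^+}(Z)\leq3$.

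The set $X=Z\setminus Q$ is Borel in $Z$. Suppose that $X=\bigcup_{i<\kappa}F_i$ with each $F_i$ closed in $Z$, and let $\bar F_i$ be the closure of $F_i$ in $\Omega^*$. The sets $\bar F_i\cap\Omega$ are closed in $\Omega$ and cover $X$, so one of them is outside $\cI$. By \eqref{eq:positive}, it contains some $[s,\xi]$. As each $A^\xi_n$ is unbounded in $\kappa_n$, the point $s\conc\seq{\kappa_n}{n\geq|s|}$ of $Q$ is in the closure of $[s,\xi]$. It thus belongs to $\bar F_i\cap Z=F_i\subseteq X$, a contradiction. Hence $\ord_{\kappa^+}(Z)=3$.
\end{proof}

\subsection{A Ramsey tower in the Prikry extension}

From now on, $V$ satisfies $\GCH$ and $U$ is a normal measure on a measurable cardinal $\kappa$. A \markdef{stem} is a finite increasing sequence $u$ of inaccessible cardinals below $\kappa$. We let $\Omega(u)=\prod_{i<|u|}u(i)$ and $\max\emptyset=\omega$, and we only use sets in $U$ that consist of inaccessibles. Normality will be applied in two forms. First, a function with $F(\gamma)\in V_\gamma$ on a set in $U$ is constant on a set in $U$. Second, if $E_u\in U$ for every stem $u$, then the diagonal intersection $\{\gamma\mid\forall u\,(\max u<\gamma\Rightarrow\gamma\in E_u)\}$ is in $U$.

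Let $C=\seq{\kappa_n}{n<\omega}$ be generic for Prikry forcing with $U$, whose conditions are the pairs $(u,E)$ with $u$ a stem and $E\in U$ above $\max u$. Set $\kappa_{-1}=\omega$. Recall from \cite[Section~1]{Git10} that this forcing preserves cardinals and $\GCH$, and adds no bounded subset of $\kappa$. Each $E\in U$ contains $\kappa_n$ for all large $n$, and every statement of the forcing language can be decided without extending the stem.

\begin{lemma}\label{lem:guess}
If $\seq{a_n}{n<\omega}\in V[C]$ and $a_n\subseteq V_{\kappa_{n-1}}$ for all $n$, then there is $f\in V$ such that $a_n=f(C\rest n)$ for all $n$.
\end{lemma}

\begin{proof}
Fix a name for the sequence. By the $\kappa$-completeness of $U$, for each stem $u$ there is a condition $(u,E_u)$ deciding $\dot a_{|u|}\cap V_{\max u}$. Let $f(u)$ be the value. A tail of $C$ lies in the diagonal intersection of the $E_u$, so $(C\rest n,E_{C\rest n})$ is in the generic filter for all large $n$. Hence $a_n=f(C\rest n)$ for all large $n$, and it remains to change finitely many values of $f$.
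\end{proof}

\begin{proposition}\label{prop:prikry}
In $V[C]$ there is a Ramsey tower whose ideal $\cI$ is saturated.
\end{proposition}

\begin{proof}
In $V$, use $2^\kappa=\kappa^+$ and normality to find sets $B_\xi\in U$, for $\xi<\kappa^+$, which decrease modulo bounded sets and such that every set in $U$ contains one of them. Let $A^\xi_n=B_\xi\cap(\kappa_{n-1},\kappa_n)$ if this set is unbounded in $\kappa_n$, as happens for all large $n$, and let $A^\xi_n=\kappa_n$ otherwise. Clause~\ref{tower:a} of Definition~\ref{def:tower} is clear.

For clause~\ref{tower:b}, let $c\subseteq\Omega_{<\omega}$. By Lemma~\ref{lem:guess} there is $f_0\in V$ with $c\cap\Omega_n=f_0(C\rest n)$ for all $n$. In $V$, recursively let $f_{d+1}(u)$ be the set of $s\in\Omega(u)$ such that for $U$-almost all $\beta$, for $U$-almost all $\gamma$, we have $s\conc\beta\in f_d(u\conc\gamma)$. By completeness and diagonal intersections, there is $\xi$ such that
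\[
s\conc\beta\in f_d(u\conc\gamma)\Leftrightarrow s\in f_{d+1}(u)
\]
whenever $d<\omega$, $s\in\Omega(u)$, $\max u<\beta<\gamma$, and $\beta,\gamma\in B_\xi$. Choose $k$ such that $\kappa_n\in B_\xi$ and $A^\xi_n=B_\xi\cap(\kappa_{n-1},\kappa_n)$ for all $n\geq k$. Let $x\in[s,\xi]$ and $k\leq n=|s|\leq m$. Applying the equivalence $m-n$ times, we get that $x\rest m\in c$ if and only if $s\in f_{m-n}(C\rest n)$. The latter does not depend on $x$, so \ref{tower:b} holds.

Suppose that a condition $p$ forces $\seq{\dot D_\zeta}{\zeta<\kappa^+}$ to witness that $\cI$ is not saturated. By \eqref{eq:positive}, for each $\zeta$ there are $(u_\zeta,E_\zeta)\leq p$, $s_\zeta$, and $\xi_\zeta$ such that $(u_\zeta,E_\zeta)$ forces $[s_\zeta,\xi_\zeta]\subseteq\dot D_\zeta$. The sets $A^{\xi_\zeta}_n$ with $n<|u_\zeta|$ are determined by $u_\zeta$, so by extending $u_\zeta$ or $s_\zeta$ we may assume that $|u_\zeta|=|s_\zeta|$. Find $\zeta\neq\zeta'$ with the same stem $u$ and the same $s$, say with $\xi_\zeta\leq\xi_{\zeta'}$. Let $E\in U$ be the set of limit points of $B_{\xi_\zeta}\cap B_{\xi_{\zeta'}}$ that lie in $E_\zeta\cap E_{\zeta'}$. Then $(u,E)$ forces that $A^{\xi_\zeta}_n\cap A^{\xi_{\zeta'}}_n\neq\emptyset$ for all $n\geq|s|$. By \ref{tower:a}, it forces that $\dot D_\zeta\cap\dot D_{\zeta'}$ contains a set of the form $[t,\xi_{\zeta'}]$, contradicting the choice of $p$.
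\end{proof}

\subsection{\texorpdfstring{A model for the collapse at $\aleph_\omega$}{A model for the collapse at aleph-omega}}

Let $\alpha<\gamma\leq\kappa$, with $\alpha$ an infinite cardinal and $\gamma$ inaccessible. We view the conditions of the L\'evy collapse $\Col(\alpha^+,{<}\gamma)$ as partial functions on $\gamma\times\alpha^+$ of size at most $\alpha$, ordered by reverse inclusion. They belong to $V_\gamma$, and the union of a chain of at most $\alpha$-many conditions is a condition. Let $p\rest\beta$ denote the restriction of $p$ to $\beta\times\alpha^+$, and let
\[
\bC_{\alpha,\beta}=\{p\in\Col(\alpha^+,{<}\kappa)\mid p\rest\beta=\emptyset\}.
\]

In $V[C]$, let $\bQ=\prod_{n<\omega}\Col(\kappa_{n-1}^+,{<}\kappa_n)$ with full support. Let $H$ be $\bQ$-generic over $V[C]$, with $n$-th coordinate $H_n$. The forcing $\bQ$ adds no $\omega$-sequence of ground model objects. By Easton's lemma, every $\kappa_{n-1}$-sequence of ordinals in $V[C][H]$ belongs to $V[C][H\rest n]$. It follows as usual that $\kappa_n=\aleph_{2n+2}$ and $\kappa=\aleph_\omega$ in $V[C][H]$. The cardinal $\kappa^+$ is preserved, since otherwise it would be singularized by an initial part of $\bQ$ of size less than $\kappa$. As $|\bQ|=\kappa^+$ and $2^\kappa=\kappa^{\aleph_0}$, counting names shows that $\GCH$ is preserved too.

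The tower of Proposition~\ref{prop:prikry} does not control the new sets, so we thin it out by means of guiding functions. The next two lemmas take place in $V$. A \markdef{dense system} is a function $D$ assigning a dense open set $D(\alpha,\beta)\subseteq\bC_{\alpha,\beta}$ to each pair $\alpha<\beta$ of inaccessibles below $\kappa$.

\begin{lemma}\label{lem:guides}
There are sets $B_\xi\in U$ and conditions $g_\xi(\alpha,\beta)\in\bC_{\alpha,\beta}$, for $\xi<\kappa^+$ and $\alpha<\beta$ in $B_\xi$, with the following properties.
\begin{enumerate}
\item\label{guides:dec} If $\xi<\eta$, then there is $\gamma<\kappa$ such that $B_\eta\setminus\gamma\subseteq B_\xi$ and $g_\eta(\alpha,\beta)\supseteq g_\xi(\alpha,\beta)$ for all $\alpha<\beta$ in $B_\eta\setminus\gamma$.
\item\label{guides:gen} For every $B\in U$ and every dense system $D$, there is $\xi$ such that $B_\xi\subseteq B$ and $g_\xi(\alpha,\beta)\in D(\alpha,\beta)$ for all $\alpha<\beta$ in $B_\xi$.
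\end{enumerate}
\end{lemma}

\begin{proof}
There are $2^\kappa=\kappa^+$ pairs $(B,D)$, and we handle one at each stage. Stage $0$ is trivial. At stage $\eta>0$, write $\eta=\{\xi_i\mid i<\kappa\}$. By induction, for $i,j<\kappa$ there is $E_{i,j}\subseteq B_{\xi_i}\cap B_{\xi_j}$ in $U$ such that $g_{\xi_i}(\alpha,\beta)$ and $g_{\xi_j}(\alpha,\beta)$ are comparable for all $\alpha<\beta$ in $E_{i,j}$. Let
\[
B_\eta=\{\alpha\in B\mid\forall i,j<\alpha\ (\alpha\in E_{i,j})\}\in U.
\]
For $\alpha<\beta$ in $B_\eta$, the union $\bigcup_{i<\alpha}g_{\xi_i}(\alpha,\beta)$ is a condition in $\bC_{\alpha,\beta}$, and we let $g_\eta(\alpha,\beta)$ be an extension of it in $D(\alpha,\beta)$. Then \ref{guides:dec} holds for $\xi=\xi_i$ with $\gamma=i+1$.
\end{proof}

Fix such $B_\xi$ and $g_\xi$. For a stem $u$, let $\bQ(u)=\prod_{i<|u|}\Col(u(i-1)^+,{<}u(i))$, where $u(-1)=\omega$. A \markdef{$u$-name} is a set $\sigma\subseteq\bQ(u)\times\Omega(u)$, and its value under a filter $G$ on $\bQ(u)$ is
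\[
\sigma^G=\{s\mid\exists r\in G\ ((r,s)\in\sigma)\}.
\]
Let $u$ be nonempty with $\alpha=\max u$, let $\tau$ be a $(u\conc\gamma)$-name, and let $\beta<\gamma$. For a filter $h$ on $\Col(\alpha^+,{<}\gamma)$, set
\[
\tau[h,\beta]=\{(r,s)\mid\exists p\in h\ ((r\conc p,s\conc\beta)\in\tau)\}.
\]
This is a $u$-name, and
\begin{equation}\label{eq:section}
s\conc\beta\in\tau^{G\times h}\Leftrightarrow s\in\tau[h,\beta]^G.
\end{equation}
Since $\bQ(u)\times\Omega(u)$ has size $\alpha$, the conditions of $\Col(\alpha^+,{<}\gamma)$ that decide $\tau[\dot h,\beta]$ are dense, where $\dot h$ names the generic filter.

A \markdef{plan} is a pair of functions $(f,Q)$ on stems such that $f(u)$ is a $u$-name and $Q(u)\in\Col((\max u)^+,{<}\kappa)$ for every $u$.

\begin{lemma}\label{lem:step}
For every plan $(f,Q)$ there are a plan $(f',Q')$, an ordinal $\xi<\kappa^+$, and a set $E\subseteq B_\xi$ in $U$ with the following properties.
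\begin{enumerate}
\item $Q'(u)\supseteq Q(u)$ for all stems $u$.
\item If $\alpha=\max u<\beta<\gamma$ and $\alpha,\beta,\gamma\in E$, then $Q'(u)\cup g_\xi(\alpha,\beta)$ is a condition in $\Col(\alpha^+,{<}\gamma)$ which forces $f(u\conc\gamma)[\dot h,\beta]=f'(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be nonempty with $\alpha=\max u$, and let $\beta>\alpha$ be inaccessible. Let $R(u,\beta)$ be the set of $p\in\Col(\alpha^+,{<}\kappa)$ for which there is a $u$-name $\sigma$ such that, for $U$-almost all $\gamma$, the condition $p$ lies in $\Col(\alpha^+,{<}\gamma)$ and forces $f(u\conc\gamma)[\dot h,\beta]=\sigma$. This set is open. To see that it is dense, fix $p_0$. For every large inaccessible $\gamma<\kappa$, choose $p_\gamma\supseteq p_0$ in $\Col(\alpha^+,{<}\gamma)$ that decides $f(u\conc\gamma)[\dot h,\beta]$, say as $\sigma_\gamma$. The pair $(p_\gamma,\sigma_\gamma)\in V_\gamma$ is constant on a set in $U$, and this yields an extension of $p_0$ in $R(u,\beta)$.

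Let $D(u,\beta)$ be the set of $e\in\bC_{\alpha,\beta}$ such that $q\cup e\in R(u,\beta)$ for some $q\supseteq Q(u)\rest\beta$ in $\Col(\alpha^+,{<}\beta)$. It is open. It is also dense: given $e_0\in\bC_{\alpha,\beta}$, extend $(Q(u)\rest\beta)\cup e_0$ to some $p\in R(u,\beta)$, and take $q=p\rest\beta$ and $e=p\setminus q$. At most $\alpha$-many stems have maximum $\alpha$, so
\[
D^*(\alpha,\beta)=\bigcap\{D(u,\beta)\mid\max u=\alpha\}
\]
defines a dense system. Let $\xi$ be given by Lemma~\ref{lem:guides}\ref{guides:gen} for $D^*$.

Suppose that $\alpha=\max u\in B_\xi$. For each $\beta\in B_\xi$ above $\alpha$, choose $q_{u,\beta}$ witnessing $g_\xi(\alpha,\beta)\in D(u,\beta)$. Then choose a $u$-name $\sigma_{u,\beta}$ and a set $E_{u\conc\beta}\in U$ of ordinals $\gamma$ witnessing $q_{u,\beta}\cup g_\xi(\alpha,\beta)\in R(u,\beta)$. The pair $(q_{u,\beta},\sigma_{u,\beta})\in V_\beta$ has a constant value $(Q'(u),f'(u))$ for $\beta$ in some $E'_u\in U$. We have $Q'(u)\supseteq Q(u)$ because $Q(u)\rest\beta=Q(u)$ for large $\beta$. For all other stems, let $Q'(u)=Q(u)$ and $f'(u)=\emptyset$. Finally, let $E$ be the intersection of $B_\xi$ with the diagonal intersections of the sets $E'_u$ and of the sets $E_{u\conc\beta}$.
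\end{proof}

\begin{theorem}\label{thm:alephomega}
In $V[C][H]$ there is a Ramsey tower for the sequence $\seq{\kappa_n}{n<\omega}=\seq{\aleph_{2n+2}}{n<\omega}$.
\end{theorem}

\begin{proof}
Fix $\xi<\kappa^+$. For all large $n$, we have that $\kappa_{n-1}\in B_\xi$, that $B_\xi\cap\kappa_n$ is unbounded in $\kappa_n$, and that $g_\xi(\alpha,\beta)\in V_{\kappa_n}$ for all $\alpha<\beta$ in $B_\xi\cap\kappa_n$. For such $n$, let
\begin{equation}\label{eq:tower}
A^\xi_n=\{\beta\in B_\xi\cap(\kappa_{n-1},\kappa_n)\mid g_\xi(\kappa_{n-1},\beta)\in H_n\}.
\end{equation}
Each $p\in\Col(\kappa_{n-1}^+,{<}\kappa_n)$ is compatible with $g_\xi(\kappa_{n-1},\beta)$ as soon as $p=p\rest\beta$. So $A^\xi_n$ is unbounded in $\kappa_n$ by genericity. For the remaining $n$, let $A^\xi_n=\kappa_n$. Clause~\ref{tower:a} of Definition~\ref{def:tower} follows from Lemma~\ref{lem:guides}\ref{guides:dec}.

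For clause~\ref{tower:b}, let $c\subseteq\Omega_{<\omega}$ be in $V[C][H]$. Each $c\cap\Omega_n$ belongs to $V[C][H\rest n]$, so it is the value under $H\rest n$ of a $(C\rest n)$-name in $V[C]$. Since $\bQ$ adds no $\omega$-sequences, a sequence of such names lies in $V[C]$. By Lemma~\ref{lem:guess} there is $f_0\in V$, which we may assume assigns a $u$-name to every stem $u$, such that
\[
c=\bigcup_{n<\omega}f_0(C\rest n)^{H\rest n}.
\]
It suffices to show that every $q\in\bQ$ has an extension forcing \ref{tower:b} for the set defined by this formula.

Fix $q=\seq{q_n}{n<\omega}$. By Lemma~\ref{lem:guess}, there is $F\in V$ with $q_n=F(C\rest(n+1))$ for all $n$, and we may assume that $F(u\conc\gamma)\in\Col((\max u)^+,{<}\gamma)$ always. For each $u$, the map $\gamma\mapsto F(u\conc\gamma)$ has a constant value $Q_0(u)$ on a set in $U$. Taking a diagonal intersection, we see that $q_n=Q_0(C\rest n)$ for all large $n$.

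In $V$, apply Lemma~\ref{lem:step} repeatedly, starting with $(f_0,Q_0)$. From $(f_d,Q_d)$ we obtain a plan $(f_{d+1},Q_{d+1})$, an ordinal $\xi_d$, and a set $E_d$. Let $Q_\omega(u)=\bigcup_{d<\omega}Q_d(u)$, which is a condition. By Lemma~\ref{lem:guides} and the regularity of $\kappa$ in $V$, there are $\xi<\kappa^+$ and $\gamma_0<\kappa$ such that for all $d<\omega$,
\[
B_\xi\setminus\gamma_0\subseteq E_d\quad\text{and}\quad g_\xi(\alpha,\beta)\supseteq g_{\xi_d}(\alpha,\beta)\text{ for all $\alpha<\beta$ in $B_\xi\setminus\gamma_0$.}
\]
In $V[C]$, choose $k\geq1$ so large that for all $n\geq k$ we have $\kappa_{n-1}\in B_\xi\setminus\gamma_0$, the set $A^\xi_n$ is given by \eqref{eq:tower}, $q_n=Q_0(C\rest n)$, and $Q_\omega(C\rest n)\in V_{\kappa_n}$. Define $q'\leq q$ by $q'_n=q_n$ for $n<k$, and $q'_n=Q_\omega(C\rest n)$ for $n\geq k$.

Suppose that $q'\in H$, and let $c^d_n=f_d(C\rest n)^{H\rest n}$. If $n\geq k$, $\beta\in A^\xi_n$, and $d<\omega$, then $\kappa_{n-1},\beta,\kappa_n\in E_d$ and
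\[
Q_{d+1}(C\rest n)\cup g_{\xi_d}(\kappa_{n-1},\beta)\in H_n.
\]
By Lemma~\ref{lem:step}, $f_d(C\rest(n+1))[H_n,\beta]=f_{d+1}(C\rest n)$. By \eqref{eq:section}, it follows that
\[
s\conc\beta\in c^d_{n+1}\Leftrightarrow s\in c^{d+1}_n\qquad\text{for all }s\in\Omega_n.
\]
Hence, if $x\in[s,\xi]$ and $k\leq n=|s|\leq m$, then $x\rest m\in c^0_m$ if and only if $s\in c^{m-n}_n$. This does not depend on $x$, and $c^0_m=c\cap\Omega_m$. So $\xi$ and $k$ witness \ref{tower:b}.
\end{proof}

We can now put the two halves of the paper together.

\begin{theorem}\label{thm:equiconsistency}
The following statements are equiconsistent over $\ZFC$. In \ref{eq:collapse}--\ref{eq:cip}, $\kappa$ ranges over the singular strong limit cardinals.
\begin{enumerate}
\item\label{eq:meas} There is a measurable cardinal.
\item\label{eq:collapse} For some $\kappa$, the $\kappa^+$-Borel hierarchy collapses on a regular Hausdorff space of weight at most $\kappa$ and size greater than $\kappa$.
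\item\label{eq:between} For some $\kappa$, there is a regular Hausdorff space $Z$ of weight at most $\kappa$ with $2<\ord_{\kappa^+}(Z)<\kappa^+$.
\item\label{eq:ideal} For some $\kappa$, there is a saturated $\kappa^+$-ideal on $\pre{\kappa}{2}$.
\item\label{eq:cip} For some $\kappa$, the property $\CIP(\kappa)$ fails.
\item\label{eq:aleph} $\GCH$ holds, and \ref{eq:collapse}, \ref{eq:between} and \ref{eq:cip} hold at $\kappa=\aleph_\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:noncollapse} and~\ref{prop:ideal}, each of \ref{eq:collapse}, \ref{eq:between}, \ref{eq:ideal} and \ref{eq:aleph} implies \ref{eq:cip}. By Theorem~\ref{thm:main}, \ref{eq:cip} implies that there is an inner model with a measurable cardinal.

Conversely, given \ref{eq:meas}, we may pass to $L[U]$ and assume $\GCH$. In $V[C]$, Proposition~\ref{prop:prikry} gives a saturated $\kappa^+$-ideal $\cI$ on the closed subspace $\Omega$ of $\pre{\kappa}{2}$. The Borel sets $B\subseteq\pre{\kappa}{2}$ with $B\cap\Omega\in\cI$ then witness \ref{eq:ideal}. In $V[C][H]$, Theorem~\ref{thm:alephomega} and Propositions~\ref{prop:orders} and~\ref{prop:noncollapse} give \ref{eq:aleph}, and hence also \ref{eq:collapse}, \ref{eq:between} and \ref{eq:cip}.
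\end{proof}

\end{document}
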